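\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\err}{\mathrm{err}}

\title{Sublogarithmic Mistake Bounds for Private Online Learning\\ and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine how the number of mistakes made by a differentially private online learner must grow with the number of rounds $T$. Fix $\eps \le 1$ and a finite class containing two functions that are neither equal nor complementary. Against an oblivious adversary in the realizable setting, the optimal expected number of mistakes under $(\eps,\delta)$-differential privacy is
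  \[
  \Theta\left(\min\left\{ (\log T)^{2/3} + \sqrt{\log T \cdot \log(1/\delta)},\ \ \log T,\ \ 1/\delta \right\}\right)
  \]
  for all $T \ge 3$ and $0 \le \delta \le 1/4$. We first design a learner that attains this rate. For $\delta \le 1/\log T$, the best previous bound was $O(\log T)$. At $\delta = 1/\log T$ our learner matches a recent $\Omega((\log T)^{2/3})$ lower bound of Sanyal, which settles an open problem from that work. We then prove a new lower bound showing that the term $\sqrt{\log T \cdot \log(1/\delta)}$ is necessary as well. In particular, a finite class forces order $\log T$ mistakes only when $\delta$ is polynomially small in $T$.
\end{abstract}

\section{Introduction}

Spam filters, fraud detectors, and recommendation systems are retrained as labeled examples arrive, and each new version is exposed to the people who use it. The basic model of this process is the mistake bound model of \citet{L88}. In each round a learner commits to a predictor and then sees an example labeled by an unknown function from a known class. If the class is finite, or more generally has finite Littlestone dimension, the total number of mistakes can be bounded by a constant that does not depend on the number of rounds $T$.

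When the examples come from individuals, the sequence of predictors can reveal a great deal. A learner that changes its predictor only after a mistake tells every observer exactly when a surprising example arrived. \citet{GL21} showed that every class of finite Littlestone dimension can still be learned online under \emph{differential privacy}~\citep{DMNS06}. Their mistake bound grows logarithmically with $T$, and later algorithms~\citep{AFKT23,LWY24,Lyu26} retain a factor of $\log T$. \citet{SR22} asked whether the horizon has to appear at all.

It does, and there was good reason to think that $\log T$ is the right rate. Lower bounds of this order are known for a restricted family of learners~\citep{DSS24}, for classes whose size grows with $T$~\citep{CLNSS24}, and for $(\eps,\delta)$-privacy with $\delta$ polynomially small in $T$~\citep{LWY24}. For a fixed class, an arbitrary learner, and larger $\delta$, \citet{S26} recently proved a lower bound of $\Omega(\min\{(\log T)^{2/3}, 1/\delta\})$. He posed the problem of closing the gap between $(\log T)^{2/3}$ and $\log T$ at $\delta = \Theta(1/\log T)$. We close the gap for every finite class and every $\delta \le 1/4$.

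We begin with an algorithm. For a fixed finite class, it makes $O((\log T)^{2/3} + \sqrt{\log T \cdot \log(1/\delta)})/\eps$ mistakes in expectation. The exponent $2/3$ is therefore correct at $\delta = 1/\log T$, and it stays correct for $\delta$ as small as $\exp(-(\log T)^{1/3})$. The algorithm does not estimate how often each function has erred. It keeps a noisy score for each function, designed so that in any given round a function that has erred many times is likely to score higher than one that has never erred. Scores are computed on trees over the time axis. An example influences them only at a few time scales, which are determined by the positions of the examples around it.

We next show that the dependence on $\delta$ is optimal. We construct clusters of about $\log(1/\delta)/\eps$ examples, a constant fraction of which the learner must mislabel. We then show that many such clusters can be placed one after another before the released predictors reveal the label. The resulting bound is the geometric mean of $\log T$ and $\log(1/\delta)$. For instance, at $\delta = \exp(-(\log T)^{2/3})$ the previous lower and upper bounds were $(\log T)^{2/3}$ and $\log T$, and the truth is $(\log T)^{5/6}$.

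The work closest to ours is that of \citet{S26}. The $(\log T)^{2/3}$ and $1/\delta$ terms of the lower bound are his, and we use his theorem as a black box. Our own lower bound borrows three devices from his proof: a uniformly random label, the variance of its posterior as a measure of progress, and a comparison between insertions in the first and last thirds of an interval. His adversary inserts single examples and is independent of the learner. Ours inserts recursively built clusters and, as he suggested trying, is tailored to the learner. For polynomially small $\delta$ it recovers the $\Omega(\log T)$ bound of \citet{LWY24}. Our algorithm draws on the dyadic decomposition used in private counters~\citep{DNPR10,CSS11}, the sparse vector technique~\citep{DNRRV09}, and the suppression of zero counts used in private histograms~\citep{KKMN09}.

\section{Privacy Tools for Streams}
\label{sec:tools}

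Throughout, $\log$ is the natural logarithm, $[T] = \{1,\ldots,T\}$, intervals are sets of integers, and $z_+ = \max\{z,0\}$. We assume that $T \ge 3$, $0 < \eps \le 1$, and $0 \le \delta \le 1/4$. When $\delta = 0$, both $1/\delta$ and $\log(1/\delta)$ are infinite. We have not tried to optimize constants.

\begin{mydef}[Differential privacy~\citep{DMNS06}]
A randomized algorithm $\cM$ is \emph{$(\eps,\delta)$-private} if, for any two input streams $\sigma, \sigma'$ that differ in one round and any set $F$ of output sequences,
\[
\Pr[\cM(\sigma) \in F] \le e^{\eps} \Pr[\cM(\sigma') \in F] + \delta .
\]
\end{mydef}

We use three standard facts~\citep{DR14}. Post-processing preserves privacy. When several algorithms run with independent randomness, their parameters add. For streams that differ in $k$ rounds, the inequality above holds with $(k\eps,\, k e^{k\eps}\delta)$ in place of $(\eps,\delta)$; this is called \emph{group privacy}.

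Our algorithms are assembled from one primitive, a version of the sparse vector technique~\citep{DNRRV09} with exponential noise.

\begin{mydef}[Monitor]
A \emph{monitor} with threshold $\theta$ and rate $\eta$ draws independent exponential variables $Z, \xi_1, \xi_2, \ldots$ with mean $1/\eta$. It receives queries $q_1, q_2, \ldots \in \mathbb{R}$. Query $r$ \emph{passes} if $q_r + \xi_r \ge \theta + Z$. The monitor \emph{fires} at the first query that passes and releases nothing else.
\end{mydef}

The following lemma is standard. We include a proof in the appendix.

\begin{lemma}
\label{lem:monitor}
Consider a monitor with threshold $\theta$ and rate $\eta$.
\begin{itemize}
\item[(a)] If $q_r \le q'_r \le q_r + 1$ for all $r$, then the probabilities of any output under the two query sequences are within a factor $e^{2\eta}$ of each other.
\item[(b)] A query $q \le \theta$ passes with probability $\frac12 e^{-\eta(\theta - q)}$. A query $q \ge \theta$ passes with probability at least $1 - e^{-\eta(q-\theta)}$.
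\end{itemize}
\end{lemma}

\section{Private Learners for Finite Classes}
\label{sec:upper}

In this section we recall the model and the two known baselines, and then construct our learner.

\subsection{Standard private learners}
\label{sec:standard}

Let $\cH$ be a class of functions from a set $\cX$ to $\{-1,1\}$.

\begin{mydef}[Private online learning~\citep{L88,GL21}]
In each round $t \in [T]$, a learner releases a predictor $f_t : \cX \to \{-1,1\}$ and then receives an example $(x_t,y_t)$. It makes a \emph{mistake} if $f_t(x_t) \ne y_t$. The learner is \emph{$(\eps,\delta)$-private} if the map from the stream of examples to $(f_1,\ldots,f_T)$ is, and it is \emph{proper} if every $f_t$ lies in $\cH$. A stream is \emph{realizable} if some function in $\cH$, the \emph{target}, labels all of its examples correctly.
\end{mydef}

Privacy is required on all streams, realizable or not. The adversary is oblivious: the stream may depend on the learner, but not on its random choices. We write $M(\cH,T,\eps,\delta)$ for the infimum, over $(\eps,\delta)$-private learners, of the largest expected number of mistakes on a realizable stream.

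Two simple proper learners are known for finite classes. The first publishes each example independently with probability $\delta$ and releases a function consistent with the published examples, if one exists~\citep{DSS24}. It is $(0,\delta)$-private. A function that has erred $j$ times survives with probability $(1-\delta)^j$, so the expected number of mistakes is at most $|\cH|/\delta$.

The second gives each $f \in \cH$ a monitor with rate $\eta = \eps/(2|\cH|)$ and threshold $\theta = (2\log T)/\eta$, and after each round feeds it the number of errors $f$ has made so far. It releases a function whose monitor has not fired, if one exists. By Lemma~\ref{lem:monitor}, this learner is $(\eps,0)$-private. The target's monitor fires with probability at most $1/T$, and a function that has erred $j \ge \theta$ times survives with probability at most $e^{-\eta(j-\theta)}$. The expected number of mistakes is therefore $O(|\cH|^2 \log T/\eps)$.

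\subsection{Replacing counts by scores}

The $\log T$ in the second learner is the cost of avoiding a false alarm in all $T$ rounds at once. A bound on the expected number of mistakes needs less. It is enough that in each fixed round, the target is likely to look better than a function with many errors.

We isolate this task as follows. A \emph{detector} receives a set $S \subseteq [T]$ online, learning in round $t$ whether $t \in S$. Before each round $t$, it releases a score $W_S(t) \in [0,\infty]$. Privacy is with respect to adding or removing one element of $S$. We want $W_S(t)$ to exceed the score $W_\emptyset(t)$ of an independent run on the empty set as soon as $S$ has enough elements before $t$.

Our detector uses trees of several widths. In the tree of \emph{width} $w$, the nodes at level $h \ge 0$ are the intervals $(a2^{wh}, (a+1)2^{wh}]$ for $a = 0,1,\ldots$, so a node at level $h \ge 1$ has $2^w$ children. A \emph{cell} of such a node is the union of its first $r$ children, for some $1 \le r < 2^w$. Exactly one cell of the tree ends at each round.

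Let $u_h(t)$ be the node at level $h$ that contains $t$. For $h \ge 1$, let $C_h(t)$ be the part of $u_h(t)$ that precedes $u_{h-1}(t)$. It is either empty or a cell of $u_h(t)$. The sets $C_1(t), C_2(t), \ldots$ partition $[1,t-1]$. Indeed, $s < t$ lies in $C_h(t)$ exactly when the smallest dyadic interval containing $s$ and $t$ has length $2^d$ with $w(h-1) < d \le wh$. This also shows that the partition for width $w$ refines the partition for any multiple of $w$. Only the first $L = \lceil \log_2 T \rceil$ levels can have cells that end before round $T$.

Write $n(C) = |S \cap C|$. Feeding all of these counts to monitors would be too expensive, because one element belongs to cells at every level. We count the elements of a cell only when enough other elements precede them nearby. Fix positive integers $\theta$ and $\ell$. For a node $u$, let $c(u)$ be the number of elements of $S$ that precede $u$ and lie in the ancestor $\ell$ levels above $u$. For a cell $C$ of $u$, define
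\begin{equation}
\label{eq:query}
q(C) = \big(\min\{n(C),\theta\} + \min\{c(u),\theta\} - \theta\big)_+ .
\end{equation}
This value lies in $[0,\theta]$ and is known when $C$ ends. The next lemma, proved in the appendix, shows that a single element affects it only at $O(\ell)$ levels.

\begin{lemma}
\label{lem:sens}
Adding one element to $S$ increases each $q(C)$ by $0$ or $1$. The nodes having a cell whose value changes can be divided into two families. Each family lies within $\ell+1$ consecutive levels and has at most one node per level.
\end{lemma}

We will split the levels into blocks of $\ell$ and run monitors on just one random level of each block. One element then affects at most four monitors.

To see where the exponent $2/3$ comes from, take $w = 1$ and constant $\theta$, and suppose that $j$ elements lie in different cells $C_h(t)$. Equation~\eqref{eq:query} discards about one element per block, or $L/\ell$ in total. A $1/\ell$ fraction of the remaining elements lie on the chosen levels, so the number of fired monitors on the path to $t$ rises by about $j/\ell$. Its standard deviation is about $\sqrt{L/\ell}$. Detection thus requires $j \gg L/\ell + \sqrt{L\ell}$, and the best choice is $\ell = L^{1/3}$.

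Elements that crowd into a few cells are handled by further trees with larger $\theta$. Their monitors rarely fire by accident, which lets these trees be wider and have fewer levels. Finally, a cell with many more than $\log(L/\delta)/\eps$ elements sets off an alarm that never fires on the empty set.

We now fix the parameters, assuming $\delta > 0$. Let $I$ be the least positive integer such that $\Lambda = 4^I \ge \log(2L/\delta)$, and let
\[
\theta_0 = \lceil 98/\eps \rceil, \qquad \kappa = L^{2/3} + \sqrt{L\Lambda} + \Lambda, \qquad K = \theta_0 \kappa .
\]
For $i = 0,\ldots,I$, tree $i$ has threshold, width, block length, and number of blocks
\[
\theta_i = 4^i\theta_0, \qquad
w_i = \max\{2^i, 2^{3i-I}\}, \qquad
\ell_i = \left\lceil \min\{16^i L^{1/3}, \kappa/4^i\} \right\rceil, \qquad
\beta_i = \left\lceil \frac{L}{w_i \ell_i} \right\rceil .
\]
Note that $w_0 = 1$, $w_I = \Lambda$, and each width divides the next. The detector is given in Algorithm~\ref{alg:detector}. All of its random choices are independent.

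\begin{algorithm}[h!]
\caption{Private detector (parameters: $T$, $\eps$, $\delta$)}
\label{alg:detector}
\begin{algorithmic}
\FOR{$i = 0,\ldots,I$}
  \STATE{Split levels $1,\ldots,\beta_i\ell_i$ of tree $i$ into $\beta_i$ blocks of $\ell_i$ consecutive levels}
  \STATE{In each block, make one uniformly random level \emph{active}}
  \STATE{Give each node on an active level a monitor with threshold $\theta_i$ and rate $3w_i/\theta_i$}
\ENDFOR
\STATE{Create one more monitor, the \emph{alarm}, with threshold $3\theta_I$ and rate $1/\theta_0$}
\FOR{$t = 1,\ldots,T$}
  \STATE{Let $N_i(t)$ be the number of nodes of tree $i$ that contain $t$ and have a fired monitor}
  \STATE{Release $W_S(t) = \infty$ if the alarm has fired, and $W_S(t) = \sum_{i} \theta_i \ell_i N_i(t)$ otherwise}
  \STATE{Learn whether $t \in S$, and stop if $t = T$}
  \FOR{$i = 0,\ldots,I$}
    \STATE{Let $C$ be the cell of tree $i$ that ends at $t$}
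    \STATE{If its node has a monitor, feed it $q(C)$, computed with $\theta = \theta_i$ and $\ell = \ell_i$}
    \STATE{If $i = I$ and $n(C) > 0$, feed $n(C)$ to the alarm}
  \ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

Fix $S$ and $t$. Let $p_{i,h}$ be the probability that the monitor of $u_h(t)$ in tree $i$ fires before round $t$, given that level $h$ is active. Let $p^0_{i,h}$ be the same probability when the input is empty. Since each level is active with probability $1/\ell_i$, the input raises the expectation of $\sum_i \theta_i\ell_i N_i(t)$ by
\[
\mu = \sum_{i,h} \theta_i \left(p_{i,h} - p^0_{i,h}\right).
\]
The following lemma says that $\mu$ is large for every arrangement of the elements, unless one cell is crowded enough for the alarm. Its proof is also in the appendix.

\begin{lemma}
\label{lem:signal}
Let $j = |S \cap [1,t-1]|$ and $z \ge 4$. If $n(C_h(t)) \le z\theta_I$ for every level $h$ of tree $I$, then $\mu \ge (j/z - 2K)/14$.
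\end{lemma}

\begin{theorem}
\label{thm:detector}
Algorithm~\ref{alg:detector} is $(\eps,\delta)$-private. For every $S$ and $t$ with $j = |S \cap [1,t-1]| \ge 256K$, independent runs on $S$ and on $\emptyset$ satisfy
\[
\Pr[W_S(t) \le W_\emptyset(t)] \le \exp\left(-\tfrac{1}{750}\sqrt{j/K}\right).
\]
\end{theorem}

\begin{proof}
We first prove privacy. Fix the active levels, which do not depend on the input, and compare $S$ with $S' = S \cup \{s\}$. The scores are functions of the outputs of the monitors.

Any $\ell_i + 1$ consecutive levels of tree $i$ meet at most two blocks. By Lemma~\ref{lem:sens}, at most four monitors of tree $i$ receive different queries on $S$ and $S'$. Lemma~\ref{lem:monitor}(a) bounds the total privacy loss of the trees by
\[
\sum_{i=0}^I 4 \cdot 2 \cdot \frac{3w_i}{\theta_i}
\le \frac{24}{\theta_0} \sum_{i=0}^I \left(2^{-i} + 2^{i-I}\right)
\le \frac{96}{\theta_0}.
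\]
On $S'$, the alarm also receives queries that were skipped on $S$. They come from cells containing $s$, so there are at most $L2^{\Lambda}$ of them, and each has value $1$. By Lemma~\ref{lem:monitor}(b), the probability that any of them passes is at most $L 2^{\Lambda} e^{-3\Lambda} \le L e^{-\Lambda} \le \delta/2$. Deleting these queries therefore changes the law of the alarm's firing time by at most $\delta/2$ in total variation. Lemma~\ref{lem:monitor}(a) applies to the remaining queries. As $e^{2/\theta_0} \le 2$, the alarm is $(2/\theta_0,\delta)$-private. Altogether the detector is $(98/\theta_0,\delta)$-private, and $98/\theta_0 \le \eps$.

For accuracy, let $z = \sqrt{j/K} \ge 16$. The alarm receives no queries on the empty set, so $W_\emptyset(t)$ is finite. If $n(C_h(t)) > z\theta_I$ for some level of tree $I$, then $W_S(t) = \infty$ except with probability $e^{-(z-3)\Lambda} \le e^{-z/2}$, and we are done. Otherwise Lemma~\ref{lem:signal} gives
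\[
\mu \ge (z-2)K/14 \ge zK/16 \ge K .
\]
Let $D$ be the value of $\sum_i \theta_i\ell_i N_i(t)$ in the run on $S$ minus its value in the run on $\emptyset$. Then $\E D = \mu$, and $W_S(t) \le W_\emptyset(t)$ implies $D \le 0$.

The variable $D$ is a sum of independent terms, one for each run, tree, and block. A term from tree $i$ takes two values that differ by
\[
\omega_i = \theta_i\ell_i \le 2\theta_0\min\{64^i L^{1/3}, \kappa\} \le 2K .
\]
On the empty set every query is $0$, so $p^0_{i,h} \le 2^{w_i} \cdot \frac12 e^{-3w_i} \le \frac12 10^{-2^i}$, and $p^0_{i,h} = 0$ for $h > L$. Hence
\[
\mathrm{Var}(D) \le \sum_{i,h} \omega_i\theta_i\left(p_{i,h} + p^0_{i,h}\right)
\le 2K\mu + 2\theta_0^2 L^{4/3} \sum_{i \ge 0} 256^i\, 10^{-2^i}
\le 2K\mu + 20K^2 \le 22K\mu .
\]
The second inequality uses $p_{i,h} \ge p^0_{i,h}$, which holds because larger queries can only make a monitor fire earlier. Bernstein's inequality now gives
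\[
\Pr[D \le 0] \le \exp\left(-\frac{\mu^2}{44K\mu + \frac43 K\mu}\right) \le e^{-\mu/(46K)} \le e^{-z/750}. \qedhere
\]
\end{proof}

\subsection{The resulting learner}

It remains to run one detector for each function in the class. Define
\[
\Phi(T,\delta) = \min\left\{ (\log T)^{2/3} + \sqrt{\log T \cdot \log(1/\delta)},\ \log T \right\}.
\]

\begin{theorem}
\label{thm:upper}
Every finite class $\cH$ has a proper $(\eps,\delta)$-private online learner whose expected number of mistakes on any realizable stream is
\[
O\left(\min\left\{ \frac{|\cH|^3\,\Phi(T,\delta)}{\eps},\ \frac{|\cH|}{\delta} \right\}\right).
\]
\end{theorem}

\begin{proof}
The learners of Section~\ref{sec:standard} give the second term, and they give the first term when $\delta \le 1/T$. Suppose that $\delta > 1/T$. For each $f \in \cH$, run an independent detector with parameters $(\eps/|\cH|, \delta/|\cH|)$ on the set $S_f = \{t : f(x_t) \ne y_t\}$. In each round, release a function with the smallest score. Changing one example changes each $S_f$ in at most one element, so the learner is $(\eps,\delta)$-private.

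On a realizable stream, the target's detector runs on the empty set. A mistake in round $t$ requires some $f$ with $t \in S_f$ whose score is at most the target's. The elements of $S_f$ are preceded by $0,1,2,\ldots$ elements of $S_f$, respectively. By Theorem~\ref{thm:detector}, the expected number of mistakes is at most
\[
|\cH| \Big( 256K + 1 + \sum_{j \ge 1} e^{-\sqrt{j/K}/750} \Big) = O(|\cH| K).
\]
Here $\theta_0 = O(|\cH|/\eps)$ and $\Lambda = O(\log(L|\cH|/\delta))$. Since $\sqrt{L\log L} = O(L^{2/3})$ and $\log(1/\delta) < \log T$, we have $\kappa = O(|\cH|\,\Phi(T,\delta))$.
\end{proof}

\section{Limits of Private Online Learning}
\label{sec:lower}

We now show that the dependence on $T$ and $\delta$ in Theorem~\ref{thm:upper} cannot be improved, even by an improper learner. Following \citet{LWY24}, call $\cH$ \emph{non-complementary} if two of its functions agree at some point $x^0$ and differ at another point $x^1$. A class without this property has at most two functions, and if it has two, each is the negation of the other.

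\subsection{Streams with one hidden label}

Fix a non-complementary class and an $(\eps,\delta)$-private learner. Let $B \in \{-1,1\}$ be uniformly random. A set $R \subseteq [T]$ defines a realizable stream: the rounds in $R$ carry the example $(x^1,B)$, and all other rounds carry $x^0$ with the label on which the two functions agree. We allow $R$ to be random. Every random set introduced below is independent of $B$, of the learner's randomness, and of the sets placed before it.

Let $Y_t = f_t(x^1)$, and let $P_R$ be the joint law of $(B,Y_1,\ldots,Y_T)$ on this stream. The learner is \emph{causal}: the law of $(B,Y_1,\ldots,Y_t)$ depends only on the elements of $R$ before round $t$. For a law $P$ of this form, let
\[
V_P(t) = \E\left[\, \E[B \mid Y_1,\ldots,Y_t]^2 \,\right],
\]
and abbreviate $V_{P_R}$ to $V_R$. This is the progress measure of \citet{S26}. It is nondecreasing in $t$, it lies in $[0,1]$, and $V_R(0) = 0$. Also $V_\emptyset(t) = 0$ for all $t$. By Cauchy--Schwarz, $\E[BY_t] \le \sqrt{V_P(t)}$, and so
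\begin{equation}
\label{eq:mistake}
P(Y_t \ne B) \ge \tfrac12\left(1 - \sqrt{V_P(t)}\right).
\end{equation}

Let $d(P,Q) = \|\sqrt{P} - \sqrt{Q}\|_2$ be the Hellinger distance, and let $d_t(P,Q) \le d(P,Q)$ be the distance between the marginals on $(B,Y_1,\ldots,Y_t)$. Recall that $d(P,Q)^2$ is at most $\|P-Q\|_1$ and at most $\KL(P\|Q)$. The following lemma, proved in the appendix, controls how much a change in the stream can increase $V$.

\begin{lemma}
\label{lem:lip}
If $P$ and $Q$ have the same marginal on $(B,Y_1,\ldots,Y_a)$, then for every $t \ge a$,
\[
\sqrt{V_Q(t) - V_Q(a)} \le \sqrt{V_P(t) - V_P(a)} + 6\,d_t(P,Q).
\]
\end{lemma}

\subsection{Hiding clusters of examples}

The main result of this section is the following.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $c > 0$ such that for every non-complementary class $\cH$, if $T \ge \eps^{-4}$ and $\delta \le \min\{\eps^2, (\log T)^{-4}\}$, then
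\[
M(\cH,T,\eps,\delta) \ge \frac{c}{\eps} \sqrt{\log T \cdot \min\{\log(1/\delta), \log T\}} .
\]
\end{theorem}

We assume the hypotheses of the theorem for the rest of this subsection. Call a positive integer $k$ \emph{admissible} if $k\eps \le \frac14\log(1/\delta)$.

The idea is as follows. If an admissible number $k$ of examples are placed in one of $3^g$ slots at random, then the output carries only about $k\eps$ nats of information about the slot. Some ternary digit of the slot is therefore nearly invisible. At that digit, the output cannot distinguish examples in the first third of an interval from examples in the last third. By causality, during the middle third the learner behaves almost as though the examples had not arrived, and the adversary can start again there. Doing this $m$ times requires $g \approx mk\eps$ digits each time, so $m \approx \sqrt{(\log T)/(k\eps)}$ clusters fit into the stream.

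\begin{lemma}
\label{lem:hide}
Let $k$ be admissible, and let an interval $A \subseteq [T]$ be divided into $3^g$ consecutive intervals, called \emph{slots}, where $g \ge 1$. Let $R$ be a random set of rounds before $A$, and for each slot $J$ let $S_J$ be a random $k$-element subset of $J$. Then there are a slot $J^*$ and a mixture $S$ of the sets $S_J$, over slots $J$ before $J^*$, such that
\[
d_{\max J^*}(P_{R \cup S}, P_R) \le 6\sqrt{k\eps/g}.
\]
\end{lemma}

\begin{proof}
Let $Q_J = P_{R \cup S_J}$ and $\delta_k = ke^{k\eps}\delta$. Since $3^g \le T$, we have $g \le \log T \le \delta^{-1/4}$. Admissibility then gives $g e^{k\eps}\delta \le \sqrt{\delta} \le \eps$, that is, $\delta_k \le k\eps/g$.

Group privacy, averaged over $B$, $R$, and $S_J$, shows that $Q_J(F) \le e^{k\eps}P_R(F) + \delta_k$ for every event $F$. So the measure $\min\{Q_J, e^{k\eps}P_R\}$ has mass at least $1-\delta_k$. Choose a probability measure $\tilde Q_J$ that lies pointwise between this measure and $e^{k\eps}P_R$. Then $\|\tilde Q_J - Q_J\|_1 \le 2\delta_k$ and $\KL(\tilde Q_J \| P_R) \le k\eps$.

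Identify the slots with $\{1,2,3\}^g$ in lexicographic order. For a string $u$, let $Q_u$ and $\tilde Q_u$ be the averages over the slots that extend $u$. The mutual information between a uniform slot $J$ and a sample from $\tilde Q_J$ is at most the average of $\KL(\tilde Q_J\|P_R)$, hence at most $k\eps$. By the chain rule over the $g$ digits of $J$, some string $u$ of length less than $g$ satisfies
\[
\frac13 \sum_{r=1}^3 \KL(\tilde Q_{ur} \| \tilde Q_u) \le \frac{k\eps}{g}.
\]
It follows that $d(\tilde Q_{u1},\tilde Q_{u3})^2 \le 6k\eps/g$. By the triangle inequality,
\[
d(Q_{u1},Q_{u3}) \le \sqrt{6k\eps/g} + 2\sqrt{2\delta_k} \le 6\sqrt{k\eps/g}.
\]
Let $S = S_J$ for a uniform slot $J$ extending $u1$, so that $P_{R\cup S} = Q_{u1}$. Let $J^*$ be any slot extending $u2$. By causality, $Q_{u3}$ and $P_R$ have the same marginal through round $\max J^*$, which completes the proof.
\end{proof}

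We also need the learner to err within each cluster. Placing $k$ examples in consecutive rounds will not do, since a learner can respond to a burst after about $1/\eps$ examples. We build clusters by repeated doubling: we hide a cluster of half the size using Lemma~\ref{lem:hide}, and then place a second one after it. If $R$ precedes $S$, let $\err(S \mid R)$ be the expected number of mistakes in the rounds of $S$, on the stream defined by $R \cup S$. By causality, later examples do not change this quantity. The proof of the next lemma is in the appendix.

\begin{lemma}
\label{lem:cluster}
Let $\Gamma = 10^6$, and let $k$ be an admissible power of two. There is a positive integer $n \le k^2 3^{3\Gamma k\eps}$ with the following property. For every interval $A \subseteq [T]$ of length at least $n$ and every random set $R$ of rounds before $A$, there is a random $k$-element set $S \subseteq A$ such that
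\[
\err(S \mid R) \ge \frac{k}{2}\left(\frac34 - \sqrt{V_R(\max A)}\right).
\]
\end{lemma}

With these lemmas in hand, we can chain the clusters together.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda = \min\{\log(1/\delta), \log T\}$ and $c_0 = 1/(18\Gamma)$. We have $\lambda \ge \min\{4\log\log T, \log T\}$. So if $c_0\lambda < 2$, then $T$ and $1/\eps$ are bounded by absolute constants. In that case the theorem holds because the example $(x^1,B)$ in the first round causes a mistake with probability $1/2$.

Now assume $c_0\lambda \ge 2$. Let $k$ be the largest power of two such that $E = k\eps \le c_0\lambda$. Then $k$ is admissible and $E \ge c_0\lambda/2 \ge 1$. Take $n$ from Lemma~\ref{lem:cluster}, and set
\[
m = \left\lfloor \sqrt{(\log T)/\lambda} \right\rfloor \ge 1, \qquad g = \lceil \Gamma m E \rceil \le 2\Gamma m E .
\]
Since $k^2 = E^2/\eps^2 \le 3^{E}\sqrt{T}$ and $m^2E \le c_0\log T$, we have
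\[
n\,3^{2gm} \le \sqrt{T} \cdot 3^{8\Gamma m^2 E} \le T .
\]

For $i = 0,\ldots,m$, we construct an interval $A_i \subseteq [T]$ of length $n3^{2g(m-i)}$ and a random set $R_i$ of rounds before $A_i$ such that
\[
V_{R_i}(\max A_i) \le \frac{i}{16m} \qquad \text{and} \qquad \err(R_i \mid \emptyset) \ge \frac{ik}{4}.
\]
Start with $R_0 = \emptyset$ and $A_0 = [1, n3^{2gm}]$.

Given $A_i$ and $R_i$ with $i < m$, divide $A_i$ into $3^g$ equal intervals. On one of them, say $A = (a,a']$, the function $V_{R_i}$ increases by at most $3^{-g} \le E/g$. Divide $A$ into $3^g$ equal slots. Each slot $J$ has length at least $n$, and $V_{R_i}(\max J) \le 1/16$. So Lemma~\ref{lem:cluster} gives a random $k$-element set $S_J \subseteq J$ with $\err(S_J \mid R_i) \ge k/4$.

Apply Lemma~\ref{lem:hide} to these sets, and put $R_{i+1} = R_i \cup S$ and $A_{i+1} = J^*$. Since $S$ is a mixture of the sets $S_J$, we have $\err(S \mid R_i) \ge k/4$. The laws $P_{R_i}$ and $P_{R_{i+1}}$ agree through round $a$, so Lemma~\ref{lem:lip} gives
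\[
V_{R_{i+1}}(\max A_{i+1}) \le V_{R_i}(a) + \left(\sqrt{E/g} + 36\sqrt{E/g}\right)^2
\le \frac{i}{16m} + \frac{37^2}{\Gamma m} \le \frac{i+1}{16m}.
\]
This completes the construction.

On the random stream defined by $R_m$ and $B$, the expected number of mistakes is at least
\[
\frac{mk}{4} \ge \frac14 \cdot \frac12\sqrt{\frac{\log T}{\lambda}} \cdot \frac{c_0\lambda}{2\eps} = \frac{c_0}{16\eps}\sqrt{\lambda\log T}.
\]
The stream is independent of the learner's randomness, so some fixed realizable stream causes at least this many mistakes in expectation.
\end{proof}

\subsection{The optimal mistake bound}

The remaining terms of the lower bound come from the following result. The class $\mathrm{POINT}_N$ consists of the $N$ functions on $[N]$ that take the value $1$ at exactly one point.

\begin{theorem}[\citealp{S26}]
\label{thm:sanyal}
There is an absolute constant $c > 0$ such that for all $T \ge 1$ and $0 \le \delta \le 1/4$,
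\[
M(\mathrm{POINT}_3, T, 1/100, \delta) \ge c\min\{(\log 2T)^{2/3}, 1/\delta\}.
\]
\end{theorem}

A routine subsampling argument, given in the appendix, transfers this bound to other classes and to all $\eps \le 1$.

\begin{lemma}
\label{lem:transfer}
If $\cH$ is non-complementary, then $M(\mathrm{POINT}_3,T,1/100,\delta) \le 1200\, M(\cH,T,1,\delta)$.
\end{lemma}

\begin{corollary}
\label{cor:main}
Fix a finite non-complementary class $\cH$ and $\eps \in (0,1]$. For all $T \ge 3$ and $0 \le \delta \le 1/4$,
\[
M(\cH,T,\eps,\delta) = \Theta\big(\min\{\Phi(T,\delta),\, 1/\delta\}\big),
\]
where the constants depend only on $|\cH|$ and $\eps$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Theorem~\ref{thm:sanyal} and Lemma~\ref{lem:transfer} give the lower bound $\Omega(\min\{(\log T)^{2/3},1/\delta\})$. If $T < \eps^{-4}$ or $\delta > \min\{\eps^2,(\log T)^{-4}\}$, then $\Phi(T,\delta) = O((\log T)^{2/3})$ and this bound suffices. Otherwise it is $\Omega((\log T)^{2/3})$ and Theorem~\ref{thm:lower} applies too. The larger of the two bounds is $\Omega(\Phi(T,\delta))$.
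\end{proof}

The restriction to finite classes is necessary. \citet{CLNSS24} showed that for a small absolute constant $c_1 > 0$, every $(1/2, c_1/\log T)$-private learner for $\mathrm{POINT}_{T+1}$ makes $\Omega(\log T)$ mistakes in expectation on some realizable stream. Together with Theorem~\ref{thm:upper}, this gives a dichotomy.

\begin{corollary}
Let $\eps = 1/2$ and $\delta = c_1/\log T$. As $T \to \infty$, the mistake bound $M(\cH,T,\eps,\delta)$ is $O((\log T)^{2/3})$ if $\cH$ is finite and $\Omega(\log T)$ if $\cH$ is infinite.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:upper}. For the second, \citet{BB05} proved that for every $N$, a sufficiently large class has a restriction to $N$ points that contains all point functions, all of their negations, or a chain of $N$ functions. If an infinite class contains arbitrarily long chains, its Littlestone dimension is infinite and every learner makes at least $T/2$ mistakes in expectation. Otherwise a learner for $\cH$ yields a learner for $\mathrm{POINT}_{T+1}$, after negating labels if needed, and the bound of \citeauthor{CLNSS24} applies.
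\end{proof}

\section{Discussion}

We have determined the dependence of the private mistake bound on $T$ and $\delta$ for every finite non-complementary class. For fixed $\eps$ there are four regimes. The bound is $1/\delta$ down to $\delta = (\log T)^{-2/3}$. It then stays at $(\log T)^{2/3}$ until $\log(1/\delta)$ reaches $(\log T)^{1/3}$. From there it grows as $\sqrt{\log T \cdot \log(1/\delta)}$, and it levels off at $\log T$ once $\delta$ is polynomially small.

We have not determined the joint dependence on the horizon and the size of the class. The factor $|\cH|^3$ in Theorem~\ref{thm:upper} comes from splitting the privacy budget evenly and from a union bound, and we do not expect it to be tight. Some dependence on the size is unavoidable even at Littlestone dimension one, since at $\delta = c_1/\log T$ the bound for $\mathrm{POINT}_N$ rises from $(\log T)^{2/3}$ to $\log T$ as $N$ grows. It would be interesting to locate this transition.

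Our learner also relies on the stream being fixed in advance. Its scores are reliable in each fixed round, but an adversary who watches the released predictors could wait for the rounds in which they mislead. The lower bounds hold against such an adversary as well, while the upper bound is specific to the oblivious one.

\begin{thebibliography}{99}

\bibitem[Asi et~al.(2023)]{AFKT23}
Hilal Asi, Vitaly Feldman, Tomer Koren, and Kunal Talwar.
\newblock Near-optimal algorithms for private online optimization in the realizable regime.
\newblock In \emph{International Conference on Machine Learning}, 2023.

\bibitem[Balogh and Bollob\'as(2005)]{BB05}
J\'ozsef Balogh and B\'ela Bollob\'as.
\newblock Unavoidable traces of set systems.
\newblock \emph{Combinatorica}, 25(6), 2005.

\bibitem[Chan et~al.(2011)]{CSS11}
T.-H. Hubert Chan, Elaine Shi, and Dawn Song.
\newblock Private and continual release of statistics.
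\newblock \emph{ACM Transactions on Information and System Security}, 14(3), 2011.

\bibitem[Cohen et~al.(2024)]{CLNSS24}
Edith Cohen, Xin Lyu, Jelani Nelson, Tam\'as Sarl\'os, and Uri Stemmer.
\newblock Lower bounds for differential privacy under continual observation and online threshold queries.
\newblock In \emph{Conference on Learning Theory}, 2024.

\bibitem[Dmitriev et~al.(2024)]{DSS24}
Daniil Dmitriev, Krist\'of Szab\'o, and Amartya Sanyal.
\newblock On the growth of mistakes in differentially private online learning: A lower bound perspective.
\newblock In \emph{Conference on Learning Theory}, 2024.

\bibitem[Dwork and Roth(2014)]{DR14}
Cynthia Dwork and Aaron Roth.
\newblock The algorithmic foundations of differential privacy.
\newblock \emph{Foundations and Trends in Theoretical Computer Science}, 9(3--4), 2014.

\bibitem[Dwork et~al.(2006)]{DMNS06}
Cynthia Dwork, Frank McSherry, Kobbi Nissim, and Adam Smith.
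\newblock Calibrating noise to sensitivity in private data analysis.
\newblock In \emph{Theory of Cryptography Conference}, 2006.

\bibitem[Dwork et~al.(2009)]{DNRRV09}
Cynthia Dwork, Moni Naor, Omer Reingold, Guy N. Rothblum, and Salil Vadhan.
\newblock On the complexity of differentially private data release: Efficient algorithms and hardness results.
\newblock In \emph{ACM Symposium on Theory of Computing}, 2009.

\bibitem[Dwork et~al.(2010)]{DNPR10}
Cynthia Dwork, Moni Naor, Toniann Pitassi, and Guy N. Rothblum.
\newblock Differential privacy under continual observation.
\newblock In \emph{ACM Symposium on Theory of Computing}, 2010.

\bibitem[Golowich and Livni(2021)]{GL21}
Noah Golowich and Roi Livni.
\newblock Littlestone classes are privately online learnable.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2021.

\bibitem[Korolova et~al.(2009)]{KKMN09}
Aleksandra Korolova, Krishnaram Kenthapadi, Nina Mishra, and Alexandros Ntoulas.
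\newblock Releasing search queries and clicks privately.
\newblock In \emph{International World Wide Web Conference}, 2009.

\bibitem[Li et~al.(2024)]{LWY24}
Bo Li, Wei Wang, and Peng Ye.
\newblock The limits of differential privacy in online learning.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2024.

\bibitem[Littlestone(1988)]{L88}
Nick Littlestone.
\newblock Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
\newblock \emph{Machine Learning}, 2(4), 1988.

\bibitem[Lyu(2026)]{Lyu26}
Xin Lyu.
\newblock Private learning of Littlestone classes, revisited.
\newblock In \emph{ACM Symposium on Theory of Computing}, 2026.

\bibitem[Sanyal(2026)]{S26}
Amartya Sanyal.
\newblock Private online learning and prediction for Littlestone classes.
\newblock arXiv:2610.06822, 2026.

\bibitem[Sanyal and Ramponi(2022)]{SR22}
Amartya Sanyal and Giorgia Ramponi.
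\newblock Open problem: Do you pay for privacy in online learning?
\newblock In \emph{Conference on Learning Theory}, 2022.

\end{thebibliography}

\newpage
\appendix
\section*{APPENDIX}
\setcounter{section}{1}

\subsection{Omitted Proofs from Sections~\ref{sec:tools} and~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:monitor}]
Suppose some noise values make the monitor fire at query $r$ under $q$. Adding $1$ to both $Z$ and $\xi_r$ makes it fire at query $r$ under $q'$, and multiplies the density of the noise by $e^{-2\eta}$. Conversely, if it fires at query $r$ under $q'$, then adding $1$ to $\xi_r$ makes it fire at query $r$ under $q$. For the outcome that it never fires, add $1$ to $Z$ in the first direction and change nothing in the second. This proves (a). Part (b) holds because $\xi_r - Z$ has the Laplace density $\frac{\eta}{2}e^{-\eta|x|}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
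Let $s$ be the new element. All counts below refer to $S$ before $s$ is added. For a cell $C$ of a node $u$, adding $s$ increases at most one of $n(C)$ and $c(u)$, so $q(C)$ increases by $0$ or $1$. If it increases, its new value is positive, and therefore
\begin{equation}
\label{eq:enough}
n(C) + c(u) \ge \theta .
\end{equation}
Let $h$ be the level of $u$, and let $U = u_{h+\ell}(s)$. If $q(C)$ increases, then $U$ is the ancestor $\ell$ levels above $u$, and \eqref{eq:enough} shows that $n(U) \ge \theta$.

The first family consists of the nodes $u$ for which the increase comes from $s \in C$. This requires $n(C) < \theta$. Such a node contains $s$, so there is at most one per level. Given one at level $h$, any cell at level $h+\ell+1$ or higher that contains $s$ contains all of $U$. Its count is already at least $\theta$, so its value does not change. The family thus lies within $\ell+1$ consecutive levels.

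The second family consists of the nodes $u$ for which the increase comes from $c(u)$. Here $s$ precedes $u$ and $c(u) < \theta$. By \eqref{eq:enough}, $u$ contains the $\theta$th smallest element of $S \cap U$. Since $U$ is determined by $s$ and $h$, there is at most one such node per level. Given one at level $h$, suppose that $u'$ is another at level $h' \ge h+\ell$. Then $u_{h'}(s)$ contains $U$, precedes $u'$, and lies in the ancestor $\ell$ levels above $u'$. Hence $c(u') \ge n(U) \ge \theta$, a contradiction. This family lies within $\ell$ consecutive levels.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
Let $n_{i,h} = n(C_h(t))$ in tree $i$. Define $a_{0,h} = \min\{n_{0,h},\theta_0\}$. For $i \ge 1$, define $a_{i,h} = \theta_i$ if $n_{i,h} \ge \theta_i$ and $a_{i,h} = 0$ otherwise.

\emph{Step 1: the weights $a_{i,h}$ account for all elements.} Assign each element of $S \cap [1,t-1]$ to the largest $i \ge 1$ for which the set $C_h(t)$ of tree $i$ containing it has $n_{i,h} \ge \theta_i$. If there is no such $i$, assign it to $0$. Suppose a set $C_h(t)$ of tree $i < I$ contains an element assigned to $i$. It lies inside one of the corresponding sets of tree $i+1$, and that set has fewer than $\theta_{i+1} = 4\theta_i$ elements of $S$. So $n_{i,h} \le 4a_{i,h}$. If a set $C_h(t)$ of tree $I$ contains an element assigned to $I$, then $n_{I,h} \le z\theta_I = za_{I,h}$ by hypothesis. Summing,
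\[
\sum_{i,h} a_{i,h} \ge j/z .
\]

\emph{Step 2: the queries retain most of this weight.} Fix a block of tree $i$. For a level $h$ in the block, let $s_h$ be the sum of $a_{i,h'}$ over the levels $h' > h$ of the block. Since $c(u_h(t)) = \sum_{h'=h+1}^{h+\ell_i} n_{i,h'} \ge s_h$, the query for $C_h(t)$ is at least
\[
\hat q_{i,h} = \big(a_{i,h} + \min\{s_h,\theta_i\} - \theta_i\big)_+ .
\]
(If $C_h(t)$ is empty, there is no query and $\hat q_{i,h} = 0$.) Now
\[
a_{i,h} - \hat q_{i,h} = \min\{s_h + a_{i,h},\theta_i\} - \min\{s_h,\theta_i\},
\]
and over the block this telescopes to at most $\theta_i$. The total loss over all blocks and trees is at most
\[
\sum_{i=0}^I \theta_i\beta_i
\le \theta_0\sum_{i=0}^I \left( \frac{L^{2/3}}{4^i} + \frac{16^i L}{w_i\kappa} + 4^i \right)
\le \theta_0\left( \frac43 L^{2/3} + \frac{2\Lambda L}{\kappa} + \frac43\Lambda \right)
\le 2K .
\]
Here we used $16^i/w_i \le 2^{i+I}$ and $\kappa \ge \sqrt{L\Lambda}$. Thus $\sum_{i,h}\hat q_{i,h} \ge j/z - 2K$.

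\emph{Step 3: the monitors respond to the queries.} It remains to show that $\theta_i(p_{i,h} - p^0_{i,h}) \ge \hat q_{i,h}/14$. This is clear if $\hat q_{i,h} = 0$, since $p_{i,h} \ge p^0_{i,h}$. Suppose that $\hat q_{i,h} > 0$. In tree $0$ each node has a single cell, so Lemma~\ref{lem:monitor}(b) gives
\[
p_{0,h} - p^0_{0,h} \ge \tfrac12 e^{-3}\left(e^{3\hat q_{0,h}/\theta_0} - 1\right) \ge \frac{\hat q_{0,h}}{14\,\theta_0}.
\]
For $i \ge 1$, both $a_{i,h}$ and $s_h$ are multiples of $\theta_i$, so $\hat q_{i,h} = \theta_i$. The query for $C_h(t)$ then passes with probability $1/2$, while $p^0_{i,h} \le 2^{w_i}\cdot\frac12 e^{-3w_i} \le 1/20$.
\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
For $y \in \{-1,1\}^t$ and $b \in \{-1,1\}$, let $\phi_b(y) = b - \E[B \mid Y_1 = y_1,\ldots,Y_a = y_a]$, where the conditional expectation is taken to be $0$ on a null event. It is the same under $P$ and $Q$, and $|\phi_b(y)| \le 2$. Define $G_y : \mathbb{R}^2 \to \mathbb{R}$ by $G_y(0) = 0$ and
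\[
G_y(v) = \frac{\sum_b \phi_b(y)\, v_b^2}{\|v\|_2} \quad \text{for } v \ne 0 .
\]
This function is continuous, and away from the origin its gradient has norm at most $3\max_b|\phi_b(y)| \le 6$. So it is $6$-Lipschitz. By orthogonality of martingale increments,
\[
V_P(t) - V_P(a) = \sum_y P(y)\, \E_P[\phi_B(y) \mid y]^2 = \sum_y G_y\big(\sqrt{P(\cdot,y)}\big)^2 ,
\]
and the same holds for $Q$. The lemma follows from the triangle inequality in $\ell_2$ and the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Write $k = 2^r$. For $0 \le i < r$, let $g_i = \lceil \Gamma\eps\sqrt{2^i k} \rceil$. Define $n_0 = 1$ and $\gamma_0 = 0$, and
\[
n_{i+1} = 3^{g_i}n_i, \qquad \gamma_{i+1} = \gamma_i + 36\sqrt{2^i\eps/g_i}.
\]
We show by induction on $i$ that for every interval $A \subseteq [T]$ of length $n_i$ and every random set $R$ before it, there is a random set $S \subseteq A$ of size $2^i$ such that
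\[
\err(S \mid R) \ge \frac{2^i}{2}\left(1 - \gamma_i - \sqrt{V_R(\max A)}\right).
\]
For $i = 0$, take $S = A$. The claim follows from causality and \eqref{eq:mistake}.

For the inductive step, divide an interval $A$ of length $n_{i+1}$ into $3^{g_i}$ slots of length $n_i$. In each slot $J$, take the set $S_J$ given by the inductive hypothesis for $R$. Lemma~\ref{lem:hide} gives a mixture $S'$ of these sets and a later slot $J^*$. Since $V_R$ is nondecreasing,
\[
\err(S' \mid R) \ge \frac{2^i}{2}\left(1 - \gamma_i - \sqrt{V_R(\max A)}\right).
\]
By Lemma~\ref{lem:lip} with $a = 0$,
\[
\sqrt{V_{R \cup S'}(\max J^*)} \le \sqrt{V_R(\max A)} + 36\sqrt{2^i\eps/g_i}.
\]
Apply the inductive hypothesis again, now to the interval $J^*$ and the random set $R \cup S'$. It gives a set $S'' \subseteq J^*$ with
\[
\err(S'' \mid R \cup S') \ge \frac{2^i}{2}\left(1 - \gamma_{i+1} - \sqrt{V_R(\max A)}\right).
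\]
The set $S = S' \cup S''$ completes the step.

Finally, $\sum_{i<r} g_i \le r + 3\Gamma k\eps$ and $3^r \le k^2$, so $n = n_r \le k^2 3^{3\Gamma k\eps}$. Also
\[
\gamma_r \le \frac{36}{\sqrt{\Gamma}} \sum_{i<r} 2^{-(r-i)/4} \le \frac{36}{1000\,(2^{1/4}-1)} < \frac14 .
\]
For an interval longer than $n$, use its first $n$ rounds and the monotonicity of $V_R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Take a $(1,\delta)$-private learner for $\cH$ with mistake bound $M$, and let $\pi = 1/400$. To learn $\mathrm{POINT}_3$, run an independent copy of this learner for each $x \in \{1,2,3\}$, and predict at $x$ what copy $x$ predicts at $x^1$. On receiving an example $(x,y)$, give copy $x$ the example $(x^1,y)$ with probability $\pi$. In all other cases, a copy receives $x^0$ with its common label. The copies use independent coins.

On a realizable stream, each copy sees a realizable stream. Its prediction in a round is independent of that round's coin. So the expected number of mistakes at $x$ is at most $M/\pi$, and the total is at most $1200M$.

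For privacy, fix a copy, a round in which two streams differ, and the coins of all other rounds. Let $\alpha_0$ be the probability of some output event when the copy receives $x^0$ in that round. Let $\alpha$ and $\alpha'$ be the probabilities of the event on the two streams when that round's coin says to forward the example. Privacy of the copy gives $\alpha \le e\min\{\alpha_0,\alpha'\} + \delta$. The overall probabilities are $p = (1-\pi)\alpha_0 + \pi\alpha$ and $p' = (1-\pi)\alpha_0 + \pi\alpha'$, and
\[
p - p' = \pi(\alpha - \alpha') \le \pi(e-1)\min\{\alpha_0,\alpha'\} + \pi\delta \le 2\pi p' + \pi\delta .
\]
Each copy is therefore $(2\pi,\pi\delta)$-private. Changing one example affects at most two copies, so the new learner is $(1/100,\delta)$-private.
\end{proof}

\end{document}
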